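\documentclass[12pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{hypothesis}{Hypothesis}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\W}{\mathbb{W}_2}
\newcommand{\F}{\mathscr{F}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\Law}{\mathscr{L}}
\newcommand{\Ptwo}{\mathscr{P}_2}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{\Large\bf A Short Proof of the Strong Averaging Principle
for Slow-Fast McKean-Vlasov SPDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
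\maketitle

\begin{center}
\begin{minipage}{145mm}
{\bf Abstract.} Hong, Li and Liu proved a strong averaging principle of order
$1/6$ for slow-fast McKean-Vlasov SPDEs with monotone coefficients. We give a
short proof of their theorem by conditioning on the whole path of the slow
noise. One covariance estimate then replaces Khasminskii's block argument, and
only second moments are needed. The proof works under a weaker dissipativity
condition and gives a better rate. A brief supplement yields the optimal order
$1/2$, with no differentiability assumption on the coefficients.

\vspace{3mm}
{\bf Keywords:} SPDE; McKean-Vlasov equation; Averaging principle; Convergence
rate; Monotone coefficients; Conditional expectation.
\end{minipage}
\end{center}

\section{Introduction}

Stochastic equations whose coefficients involve the law of the solution go back
to McKean \cite{M}. They describe a typical particle in a large system with
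mean-field interaction (see \cite{Sz}). When such an equation is coupled to a
rapidly relaxing environment, one is led to the system
\begin{equation}\label{sys}
\left\{\begin{aligned}
&dX^\eps_t=\big[A_1(X^\eps_t,\Law_{X^\eps_t})
 +f(X^\eps_t,\Law_{X^\eps_t},Y^\eps_t)\big]dt
 +B_1(X^\eps_t,\Law_{X^\eps_t})\,dW^1_t,\\
&dY^\eps_t=\frac1\eps A_2(X^\eps_t,\Law_{X^\eps_t},Y^\eps_t)\,dt
 +\frac1{\sqrt\eps}B_2(X^\eps_t,\Law_{X^\eps_t},Y^\eps_t)\,dW^2_t,\\
&X^\eps_0=x,\quad Y^\eps_0=y.
\end{aligned}\right.
\end{equation}
Here $W^1,W^2$ are independent cylindrical Wiener processes and $\Law_Q$ is the
law of $Q$. The averaging principle says that, as $\eps\to0$, the slow component
$X^\eps$ approaches the solution $\bar X$ of a closed equation, in which $f$ is
replaced by its mean $\bar f$ under the equilibrium of the fast motion.

There are two standard routes to such results. The first, due to Khasminskii
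\cite{K}, cuts time into blocks and freezes the slow variable on each block. Liu,
R\"ockner, Sun and Xie \cite{LRSX} adapted it to SPDEs in the variational
framework, and R\"ockner, Sun and Xie \cite{RSX} used it to obtain the strong
order $1/3$ for McKean-Vlasov SDEs. The second route solves a Poisson equation.
It gives the optimal order $1/2$ under additional regularity assumptions; see
\cite{Br,GSX} for semilinear SPDEs, \cite{RSX} for McKean-Vlasov SDEs, and
\cite{KM} for a recent result with degenerate noise.

The work closest to ours is that of Hong, Li and Liu \cite{HLL}. They treat
\eqref{sys} with monotone coefficients, so that $A_1$ may be the porous media or
the $p$-Laplace operator. Their main result \cite[Theorem 2.2]{HLL} is
\begin{equation}\label{hll}
\E\sup_{t\in[0,T]}\|X^\eps_t-\bar X_t\|_{H_1}^2
\le C_T\big(1+\|x\|_{H_1}^2+\|y\|_{H_2}^2\big)\,\eps^{1/3}.
\end{equation}
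The proof takes the first route. It derives fourth moment bounds and increment
estimates for both slow processes, splits the error through three nested
decompositions, estimates a two-time correlation on each block, and finally
optimizes the block length.

In this paper we prove \eqref{hll} more directly. Let $Z=X^\eps-\bar X$, and let
$g$ be the difference between the terms $f$ and $\bar f$ in the two slow
equations. By monotonicity, the quantity to estimate is $\E\la g_t,Z_t\ra$. Fix
$t$, and suppose that we know \emph{all} of $W^1$, but $W^2$ only up to a time
$s\le t$.
\begin{itemize}
\item This determines $Z_t$ up to an error $O(t-s)$, because $W^2$ acts on the
slow equation only through a drift.
\item The conditional mean of $g_t$ is $O(e^{-\gamma(t-s)/\eps})$, once the slow
variable in the fast equation is frozen at the known value $\bar X_t$.
\end{itemize}
Together these facts bound the relevant covariance by a multiple of
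$\sum_k k\eps\,e^{-\gamma k}=O(\eps)$. Gronwall's lemma gives
$\sup_t\E\|Z_t\|_{H_1}^2=O(\eps)$. This is so much smaller than $\eps^{1/3}$
that the Cauchy-Schwarz inequality suffices to move the supremum inside the
expectation.

Several ingredients are borrowed. Freezing the slow variable is Khasminskii's
idea; for a recent argument that freezes it, block by block, at values of the
averaged process, see \cite{AO}. The preliminary estimates of Sections 3, 4.1 and
4.2 are variants of known ones. In particular, the use of time-integrated
increments is taken from \cite{LRSX,HLL}. Telescoping conditional expectations is
the device of Gordin \cite{Go} and McLeish \cite{McL}. Related conditional
estimates underlie L\^e's stochastic sewing lemma \cite{Le}, which Hairer and Li
\cite{HaLi} applied to averaging. Our contribution is the combination of the two
observations above. All these ingredients are proved below. Apart from textbook
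probability, we quote only the classical theory of monotone equations without
distribution dependence (Proposition \ref{classical}).

Section 2 states the hypotheses and results. Section 3 proves two stability
estimates and deduces well-posedness from them. Section 4 proves the averaging
principle, and Section 5 gives examples.

\section{Main Results}

For $i=1,2$, let $U_i,H_i$ be separable Hilbert spaces, and let
$V_i\subset H_i\subset V_i^*$ be a Gelfand triple with $V_i$ a reflexive Banach
space. We write $\la\cdot,\cdot\ra$ for inner products and dualities, and
$|\cdot|$ for the norms of $H_i$ and of the Hilbert-Schmidt space
$L_2(U_i,H_i)$. From now on, double bars are reserved for random variables:
\[
\|Q\|:=(\E|Q|^2)^{1/2}.
\]
The independent cylindrical Wiener processes $W^i$ on $U_i$ are given on a space
$(\Omega,\F,(\F_t),\PP)$ satisfying the usual conditions.

Let $\Ptwo(H_i)$ be the set of probability measures on $H_i$ with finite second
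moment. It is complete under the $L^2$-Wasserstein distance $\W$. We treat the
slow variable and its law as a single parameter
$\xi=(u,\mu)\in\Xi:=H_1\times\Ptwo(H_1)$, and put
\[
\dist(\xi,\xi')^2:=|u-u'|^2+\W(\mu,\mu')^2,\qquad o:=(0,\delta_0),\qquad
|\xi|:=\dist(\xi,o).
\]
Thus $|\xi|^2=|u|^2+\mu(|\cdot|^2)$. For $Q\in L^2(\Omega;H_1)$ we abbreviate
$[Q]:=(Q,\Law_Q)$. We use without comment that
$\W(\Law_Q,\Law_{Q'})\le\|Q-Q'\|$, and hence
$\E\,\dist([Q],[Q'])^2\le2\|Q-Q'\|^2$.

The coefficients are measurable maps
\begin{gather*}
A_1:V_1\times\Ptwo(H_1)\to V_1^*,\quad
B_1:V_1\times\Ptwo(H_1)\to L_2(U_1,H_1),\quad f:\Xi\times H_2\to H_1,\\
A_2:\Xi\times V_2\to V_2^*,\qquad B_2:\Xi\times V_2\to L_2(U_2,H_2).
\end{gather*}
The following hypotheses are those of \cite{HLL}, up to the values of $c_1$ and
$c_2$. Each inequality is required for all $\xi=(u,\mu)$, $\xi'=(u',\mu')$ and
$v,v'$ in the domain of the map concerned.

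\begin{hypothesis}\label{h1}
For some $\alpha\ge2$ and $\theta,c_1>0$:
\begin{itemize}
\item[{\bf(A1)}] $\la A_1(\cdot),w\ra$ is continuous on $V_1\times\Ptwo(H_1)$
for each $w\in V_1$;
\item[{\bf(A2)}] $\la A_1(\xi)-A_1(\xi'),u-u'\ra\le c_1\dist(\xi,\xi')^2$,\quad
$|B_1(\xi)-B_1(\xi')|\le c_1\dist(\xi,\xi')$,\\
$|f(\xi,v)-f(\xi',v')|\le c_1(\dist(\xi,\xi')+|v-v'|)$;
\item[{\bf(A3)}] $2\la A_1(\xi),u\ra+|B_1(\xi)|^2
\le-\theta|u|_{V_1}^\alpha+c_1(1+|\xi|^2)$;
\item[{\bf(A4)}] $|A_1(\xi)|_{V_1^*}^{\alpha/(\alpha-1)}
\le c_1(1+|u|_{V_1}^\alpha+\mu(|\cdot|^2))$.
\end{itemize}
\end{hypothesis}

\begin{hypothesis}\label{h2}
For some $\beta>1$ and $\eta,\kappa,L_{B_2},c_2>0$:
\begin{itemize}
\item[{\bf(H1)}] $\la A_2(\cdot),w\ra$ is continuous on $\Xi\times V_2$ for each
$w\in V_2$;
\item[{\bf(H2)}] $\la A_2(\xi,v)-A_2(\xi',v'),v-v'\ra
\le-\kappa|v-v'|^2+c_2\dist(\xi,\xi')^2$,\\
$|B_2(\xi,v)-B_2(\xi',v')|\le L_{B_2}|v-v'|+c_2\dist(\xi,\xi')$;
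\item[{\bf(H3)}] $2\la A_2(\xi,v),v\ra+|B_2(\xi,v)|^2
\le-\eta|v|_{V_2}^\beta+c_2(1+|v|^2+|\xi|^2)$;
\item[{\bf(H4)}] $|A_2(\xi,v)|_{V_2^*}^{\beta/(\beta-1)}
\le c_2(1+|v|_{V_2}^\beta+|\xi|^2)$.
\end{itemize}
\end{hypothesis}

\begin{definition}
A solution of \eqref{sys} on $[0,T]$ is a continuous adapted
$H_1\times H_2$-valued process $(X^\eps,Y^\eps)$ such that, with respect to
$dt\times\PP$,
\[
X^\eps\in L^\alpha(V_1)\cap L^2(H_1),\qquad Y^\eps\in L^\beta(V_2)\cap L^2(H_2),
\]
and the integrated form of \eqref{sys} holds a.s.\ in $V_1^*\times V_2^*$. The
coefficients are evaluated at $V_i$-valued progressively measurable versions.
Solutions of the other equations below are defined in the same way.
\end{definition}

We reprove the well-posedness result \cite[Theorem 2.1]{HLL}, since it follows
at once from estimates that we need anyway.

\begin{theorem}\label{wp}
Under Hypotheses \ref{h1} and \ref{h2}, system \eqref{sys} has exactly one
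solution for all $\eps>0$, $x\in H_1$ and $y\in H_2$.
\end{theorem}

For fixed $\xi\in\Xi$, the \emph{frozen equation} is
\begin{equation}\label{frozen}
dY_t=A_2(\xi,Y_t)\,dt+B_2(\xi,Y_t)\,d\tilde W^2_t,
\end{equation}
where $\tilde W^2$ is any cylindrical Wiener process on $U_2$. If
$2\kappa>L_{B_2}^2$, it has a unique invariant probability measure $\nu^\xi$,
and the \emph{averaged equation}
\begin{equation}\label{avg}
\begin{gathered}
d\bar X_t=\big(A_1([\bar X_t])+\bar f([\bar X_t])\big)dt
 +B_1([\bar X_t])\,dW^1_t,\qquad\bar X_0=x,\\
\bar f(\xi):=\int_{H_2}f(\xi,v)\,\nu^\xi(dv),
\end{gathered}
\end{equation}
has a unique solution. Both facts are proved in Section 4.1.

\begin{theorem}\label{main}
Assume Hypotheses \ref{h1} and \ref{h2}, and $2\kappa>L_{B_2}^2$. Let $T>0$,
$x\in H_1$, $y\in H_2$, and put $K:=1+|x|^2+|y|^2$. Then, for all $\eps>0$,
\begin{align}
\sup_{t\in[0,T]}\E|X^\eps_t-\bar X_t|^2&\le C_TK\eps,\label{fixed}\\
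\E\sup_{t\in[0,T]}|X^\eps_t-\bar X_t|^2&\le C_TK\min\{1,\eps^{1/2}\}
\le C_TK\eps^{1/3},\label{unif}
\end{align}
where $C_T$ depends only on $T$ and the coefficients.
\end{theorem}

\begin{remark}
In \cite{HLL} it is assumed that $\kappa>2L_{B_2}^2$, which implies
$2\kappa>L_{B_2}^2$. Hence \eqref{unif} contains \cite[Theorem 2.2]{HLL} in
full.
\end{remark}

The next statement is a supplement and plays no part in the proof of Theorem
\ref{main}. Its rate is optimal, as Section 5.2 shows.

\begin{theorem}\label{sharp}
In the setting of Theorem \ref{main},
$\E\sup_{t\in[0,T]}|X^\eps_t-\bar X_t|^2\le C_TK\eps$.
\end{theorem}

Below, constants $C$ may depend on $T$ and the coefficients, but never on $\eps$,
$x$ or $y$.

\section{Proof of Well-posedness}

We rely on the theory of Krylov and Rozovskii \cite{KR}, in the form of
\cite[Theorems 4.2.4 and 4.2.5, and Section 4.3]{LR}.

\begin{proposition}\label{classical}
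Let $V\subset H\subset V^*$ be a Gelfand triple as above, $W$ a cylindrical
Wiener process on $U$, and $p>1$.

{\rm(i)} Let $a(t,\omega,v)\in V^*$ and $b(t,\omega,v)\in L_2(U,H)$ be
progressively measurable, with $a$ hemicontinuous in $v\in V$. Suppose that, for
constants $c,c'>0$ and an adapted process $0\le\psi\in L^1(dt\times\PP)$,
\begin{gather*}
2\la a(v)-a(w),v-w\ra+|b(v)-b(w)|^2\le c|v-w|^2,\\
2\la a(v),v\ra+|b(v)|^2\le\psi+c|v|^2-c'|v|_V^p,\qquad
|a(v)|_{V^*}^{p/(p-1)}\le\psi+c|v|_V^p.
\end{gather*}
Then $dN=a(N)dt+b(N)dW$ has a unique solution on $[s,T]$ for each
$N_s\in L^2(\Omega,\F_s;H)$. If $a,b$ do not depend on $(t,\omega)$, the solution
is a time-homogeneous Markov process, whose transition probabilities are
determined by $a$ and $b$.

{\rm(ii)} Let $N\in L^p(V)\cap L^2(H)$ have a square integrable initial value and
satisfy $dN=a_tdt+b_tdW$, with progressively measurable $a\in L^{p/(p-1)}(V^*)$
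and $b\in L^2(L_2(U,H))$. Then $\E\sup_t|N_t|^2<\infty$, and It\^o's formula
holds:
\[
d|N_t|^2=\big(2\la a_t,N_t\ra+|b_t|^2\big)dt+2\la N_t,b_t\,dW_t\ra.
\]
\end{proposition}

The last term is a true martingale, by the Burkholder-Davis-Gundy inequality.

Consider the two lines of \eqref{sys} separately, with prescribed inputs:
\begin{align}
dX_t&=\big(A_1(X_t,\mu_t)+F_t\big)dt+B_1(X_t,\mu_t)\,dW^1_t,\label{slow}\\
dY_t&=\eps^{-1}A_2(\xi_t,Y_t)\,dt+\eps^{-1/2}B_2(\xi_t,Y_t)\,dW^2_t.\label{fast}
\end{align}
Here $\mu\in C([0,T];\Ptwo(H_1))$ is deterministic, while $F_t\in H_1$ and
$\xi_t\in\Xi$ are progressively measurable with
$\E\int_0^T(|F_t|^2+|\xi_t|^2)dt<\infty$. By our hypotheses, Proposition
\ref{classical} applies to both equations. For \eqref{slow} we use that
$\alpha/(\alpha-1)\le2$, so that (A4) gives
\begin{equation}\label{growth}
|A_1(u,\mu_t)+F_t|_{V_1^*}^{\alpha/(\alpha-1)}
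\le C\big(1+|u|_{V_1}^\alpha+\mu_t(|\cdot|^2)+|F_t|^2\big).
\end{equation}

\begin{lemma}\label{Lslow}
Let $X,X'$ solve \eqref{slow} on $[s,T]$ with inputs $(\mu,F)$, $(\mu',F')$, and
let $X_s=X'_s$. Put $D=X-X'$ and
\[
I_t=\int_s^t\la F_r-F'_r,D_r\ra\,dr,\qquad
J_t=\int_s^t\big(\|D_r\|^2+\W(\mu_r,\mu'_r)^2\big)dr.
\]
Then
\[
\|D_t\|^2\le2\,\E I_t+CJ_t,\qquad
\E\sup_{r\in[s,t]}|D_r|^2\le4\,\E\sup_{r\in[s,t]}I_r+CJ_t.
\]
\end{lemma}

\begin{proof}
Let $e_r=|D_r|^2+\W(\mu_r,\mu'_r)^2$. It\^o's formula and (A2) give
$|D_t|^2\le2I_t+C\int_s^te_r\,dr+M_t$, where $M$ is a martingale with $M_s=0$ and
quadratic variation at most $C\int_s^t|D_r|^2e_r\,dr$. Taking expectations gives
the first bound. The second follows because
$\E\sup_{[s,t]}|M|\le\frac12\E\sup_{[s,t]}|D|^2+CJ_t$, by the
Burkholder-Davis-Gundy and Young inequalities.
\end{proof}

Fix a real number $\gamma<\kappa-\frac12L_{B_2}^2$.

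\begin{lemma}\label{Lfast}
Let $Y,Y'$ solve \eqref{fast} with inputs $\xi,\xi'$. Then, with $C$ independent
of $T$,
\[
\|Y_t-Y'_t\|^2\le e^{-2\gamma t/\eps}\|Y_0-Y'_0\|^2
+\frac C\eps\int_0^te^{-2\gamma(t-r)/\eps}\,\E\,\dist(\xi_r,\xi'_r)^2\,dr.
\]
\end{lemma}

\begin{proof}
Since $L_{B_2}^2<2\kappa-2\gamma$, (H2) and Young's inequality give
\[
|B_2(\xi,v)-B_2(\xi',v')|^2\le(2\kappa-2\gamma)|v-v'|^2+C\dist(\xi,\xi')^2.
\]
By It\^o's formula and (H2), the function $\varphi(t)=\|Y_t-Y'_t\|^2$ is
therefore absolutely continuous, with
$\eps\varphi'(t)\le-2\gamma\varphi(t)+C\,\E\,\dist(\xi_t,\xi'_t)^2$ for
a.e.~$t$. Multiply by $e^{2\gamma t/\eps}$ and integrate.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{wp}]
Let $\mathcal S$ be the Banach space of continuous adapted $H_1$-valued processes
$N$ with $\E\sup_{[0,T]}|N|^2<\infty$. For $N\in\mathcal S$, let $Y^N$ solve
\eqref{fast} from $y$ with $\xi_t=[N_t]$. Then let $\Gamma N\in\mathcal S$ solve
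\eqref{slow} from $x$ with $\mu_t=\Law_{N_t}$ and $F_t=f([N_t],Y^N_t)$. By
Proposition \ref{classical}, the solutions of \eqref{sys} are exactly the pairs
$(N,Y^N)$ with $\Gamma N=N$.

For $N,N'\in\mathcal S$, Lemma \ref{Lfast} gives
$\|F_t-F'_t\|^2\le C_\eps\E\sup_{[0,t]}|N-N'|^2$. Lemma \ref{Lslow} and
Gronwall's lemma then yield
\[
\E\sup_{[0,t]}|\Gamma N-\Gamma N'|^2
\le C_\eps\int_0^t\E\sup_{[0,r]}|N-N'|^2\,dr.
\]
Hence some power of $\Gamma$ is a strict contraction, and $\Gamma$ has a unique
fixed point.
\end{proof}

The construction can be carried out in the augmented filtration generated by
$(W^1,W^2)$. By uniqueness, we may assume from now on that this is $(\F_t)$.

\section{Proof of the Averaging principle}

In this section $2\kappa>L_{B_2}^2$, and we choose $\gamma>0$. The first two
subsections are preparatory. The main argument is in Sections 4.3 and 4.4.

\subsection{Ergodicity of the frozen equation}

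Let $\nu P^\xi_t$ be the law at time $t$ of the solution of \eqref{frozen} with
initial law $\nu$, and put
$\Phi_t(\xi,v):=\int f(\xi,\cdot)\,d(\delta_vP^\xi_t)$.

\begin{lemma}\label{Lerg}
Equation \eqref{frozen} has a unique invariant probability measure $\nu^\xi$. The
maps $\bar f$ and $\Phi_t$ are Lipschitz, and for all $t\ge0$,
\begin{equation}\label{mix}
|\Phi_t(\xi,v)-\bar f(\xi)|\le c_1\W(\delta_vP^\xi_t,\nu^\xi)
\le Ce^{-\gamma t}(1+|\xi|+|v|).
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma \ref{Lfast} with $\eps=1$ and optimally coupled initial values. For
$\nu,\nu'\in\Ptwo(H_2)$ we get
\begin{equation}\label{contr}
\W(\nu P^\xi_t,\nu'P^{\xi'}_t)^2\le e^{-2\gamma t}\,\W(\nu,\nu')^2
+C\dist(\xi,\xi')^2.
\end{equation}
So the maps $P^\xi_t$, $t>0$, are commuting strict contractions of $\Ptwo(H_2)$,
and they have a common fixed point $\nu^\xi$. Taking $\nu=\nu^\xi$,
$\nu'=\nu^{\xi'}$ and $t\to\infty$ gives
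$\W(\nu^\xi,\nu^{\xi'})\le C\dist(\xi,\xi')$. Since $f$ is Lipschitz, this bound
and \eqref{contr} show that $\bar f$ and $\Phi_t$ are Lipschitz. Moreover,
\[
\W(\delta_vP^\xi_t,\nu^\xi)\le e^{-\gamma t}\,\W(\delta_v,\nu^\xi)
\le e^{-\gamma t}\big(|v|+\W(\delta_0,\nu^o)+C|\xi|\big),
\]
which gives \eqref{mix}. In particular $\delta_vP^\xi_t\to\nu^\xi$ weakly for
every $v$, so there is no other invariant probability measure.
\end{proof}

As $\bar f$ is Lipschitz, the proof of Theorem \ref{wp} with
$F_t=\bar f([N_t])$ shows that \eqref{avg} has a unique solution $\bar X$, and
that $\bar X$ is adapted to the augmented filtration of $W^1$ alone.

\subsection{Moments and time increments}

\begin{lemma}\label{Lmom}
Every solution of \eqref{fast} with $Y_0=y$ satisfies
\begin{equation}\label{Ymom}
\|Y_t\|^2\le C\Big(1+|y|^2+\sup_{r\le t}\E|\xi_r|^2\Big).
\end{equation}
Moreover,
\begin{equation}\label{mom}
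\sup_{t\le T}\big(\|X^\eps_t\|^2+\|Y^\eps_t\|^2+\|\bar X_t\|^2\big)
+\E\int_0^T|X^\eps_t|_{V_1}^\alpha\,dt\le CK.
\end{equation}
\end{lemma}

\begin{proof}
The solution of \eqref{fast} with input $o$ and initial value $0$ has law
$\delta_0P^o_{t/\eps}$ at time $t$, by Brownian scaling. By \eqref{mix}, its
second moment is bounded uniformly in $t$ and $\eps$. Comparing $Y$ with it by
Lemma \ref{Lfast} gives \eqref{Ymom}.

Hence $\|f([X^\eps_t],Y^\eps_t)\|^2\le C(K+\sup_{[0,t]}\|X^\eps\|^2)$, and
It\^o's formula with (A3) gives
\[
\|X^\eps_t\|^2+\theta\,\E\int_0^t|X^\eps_r|_{V_1}^\alpha\,dr
\le CK+C\int_0^t\sup_{[0,r]}\|X^\eps\|^2\,dr.
\]
The same inequality holds for $\bar X$, since $\bar f$ has linear growth.
Gronwall's lemma and \eqref{Ymom} now give \eqref{mom}.
\end{proof}

For the rest of Section 4 we write $(X,Y)$ for $(X^\eps,Y^\eps)$, and set
\[
Z_t:=X_t-\bar X_t,\qquad F_t:=f([X_t],Y_t),\qquad g_t:=F_t-\bar f([\bar X_t]).
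\]
By \eqref{mom},
\begin{equation}\label{bdd}
\|Z_t\|+\|F_t\|+\|g_t\|\le C\sqrt K,\qquad t\in[0,T].
\end{equation}

\begin{lemma}\label{Linc}
For $0\le\lambda\le T$,\quad
$\displaystyle\int_0^{T-\lambda}\|X_{s+\lambda}-X_s\|^2\,ds\le CK\lambda$.
\end{lemma}

\begin{proof}
Let $a_r=A_1([X_r])+F_r$ and
$q(r)=\E\big(|a_r|_{V_1^*}^{\alpha/(\alpha-1)}+|X_r|_{V_1}^\alpha\big)$. By
\eqref{growth} and \eqref{mom}, $\int_0^Tq(r)\,dr\le CK$. The stochastic integral
over $[s,s+\lambda]$ is orthogonal to $X_s$. So, for a.e.~$s$,
\begin{align*}
\|X_{s+\lambda}-X_s\|^2
&=\|X_{s+\lambda}\|^2-\|X_s\|^2-2\int_s^{s+\lambda}\E\la a_r,X_s\ra\,dr\\
&\le\|X_{s+\lambda}\|^2-\|X_s\|^2+2\int_s^{s+\lambda}\big(q(r)+q(s)\big)dr.
\end{align*}
After integration in $s$, the first two terms contribute at most
$\int_{T-\lambda}^T\|X_s\|^2ds\le CK\lambda$, and the last contributes at most
$4\lambda\int_0^Tq(r)\,dr$.
\end{proof}

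\subsection{Two auxiliary processes}

Let $(\G_s)$ be the usual augmentation of the filtration
$\F_s\vee\sigma(W^1_r:r\le T)$, and write $\E_s:=\E(\,\cdot\,|\G_s)$. The whole
path of $\bar X$ is $\G_0$-measurable. By independence, $W^2$ is a
$(\G_s)$-Wiener process, and integrals of $(\F_s)$-progressive processes against
$W^2$ are the same in both filtrations. Thus $Y$ also solves \eqref{fast}, with
input $[X_r]$, relative to $(\G_s)$, and Lemma \ref{Lfast} and \eqref{Ymom} may
be used in that filtration. We never integrate against $W^1$ relative to
$(\G_s)$.

The first auxiliary process switches off $f$ at time $s$.

\begin{lemma}\label{Lpred}
For $0\le s\le t\le T$,\quad $\|Z_t-\E_sZ_t\|\le C\sqrt K\,(t-s)$.
\end{lemma}

\begin{proof}
Let $\hat X$ solve \eqref{slow} on $[s,T]$ with $\hat X_s=X_s$, with the
deterministic input $\mu_r=\Law_{X_r}$, and with zero forcing. This equation can
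be solved in the filtration generated by $\F_s$ and $W^1$. By uniqueness,
$\hat X_t$ is therefore $\G_s$-measurable.

Put $D=X-\hat X$ and $m=\sup_{[s,t]}\|D\|<\infty$. Lemma \ref{Lslow} and
\eqref{bdd} give
\[
\|D_r\|^2\le C\sqrt K\,(t-s)\,m+C\int_s^r\|D_{r'}\|^2\,dr',\qquad r\in[s,t].
\]
By Gronwall's lemma, $m^2\le C\sqrt K(t-s)m$. Since $\E_s$ is an orthogonal
projection and $\hat X_t-\bar X_t$ is $\G_s$-measurable,
\[
\|Z_t-\E_sZ_t\|\le\|Z_t-(\hat X_t-\bar X_t)\|\le m\le C\sqrt K\,(t-s).\qedhere
\]
\end{proof}

The second freezes the slow variable, on all of $[0,t]$, at the terminal value
$\bar X_t$. Its error is measured by
\[
\rho(t):=\frac1\eps\int_0^te^{-2\gamma\lambda/\eps}\,
\|X_t-X_{t-\lambda}\|^2\,d\lambda.
\]
By Fubini's theorem and Lemma \ref{Linc},
\begin{equation}\label{rho}
\int_0^T\rho(t)\,dt\le\frac{CK}\eps\int_0^\infty
\lambda e^{-2\gamma\lambda/\eps}\,d\lambda\le CK\eps.
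\end{equation}

\begin{lemma}\label{Lfreeze}
For each $t\in[0,T]$ there is a $\G_t$-measurable $h\in L^2(\Omega;H_1)$ such
that
\[
\|g_t-h\|^2\le C\big(\|Z_t\|^2+\rho(t)\big),\qquad
\|\E_sh\|\le C\sqrt K\,e^{-\gamma(t-s)/\eps}\quad(0\le s\le t).
\]
\end{lemma}

\begin{proof}
The parameter $\zeta:=[\bar X_t]$ is $\G_0$-measurable. Let $\hat Y$ solve
\eqref{fast} relative to $(\G_s)$, with the constant input $\zeta$ and
$\hat Y_0=y$. Define
\[
h:=f(\zeta,\hat Y_t)-\bar f(\zeta).
\]
Then $g_t-h=f([X_t],Y_t)-f(\zeta,\hat Y_t)$. By (A2) and Lemma \ref{Lfast},
\[
\|g_t-h\|^2\le C\|Z_t\|^2
+\frac C\eps\int_0^te^{-2\gamma(t-r)/\eps}\,\|X_r-\bar X_t\|^2\,dr.
\]
Since $\|X_r-\bar X_t\|\le\|X_r-X_t\|+\|Z_t\|$, the first bound follows.

For the second, we use the Markov property in the form
\begin{equation}\label{markov}
\E_sf(\zeta,\hat Y_t)=\Phi_{(t-s)/\eps}(\zeta,\hat Y_s).
\end{equation}
For a deterministic input $\zeta$, this is Proposition \ref{classical}(i) with
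Brownian scaling. It extends to a $\G_0$-measurable input with finitely many
values, by restricting to the event on which each value is taken. Our $\zeta$ is
a mean square limit of such inputs. Both sides of \eqref{markov} pass to the limit
in $L^2$, by Lemma \ref{Lfast} and the Lipschitz continuity of $f$ and $\Phi$.
This proves \eqref{markov}. Now \eqref{mix} gives
\[
|\E_sh|\le Ce^{-\gamma(t-s)/\eps}\big(1+|\zeta|+|\hat Y_s|\big),
\]
and we conclude by Lemma \ref{Lmom}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\textbf{Step 1} (the covariance). Fix $t$, take $h$ from Lemma \ref{Lfreeze}, and
put $t_k:=\max\{t-k\eps,0\}$ for $k\ge0$. Then
$h=\E_0h+\sum_{k:\,t_k>0}(\E_{t_k}-\E_{t_{k+1}})h$. For any
$Q\in L^2(\Omega;H_1)$ it follows that
\begin{align*}
\E\la h,Q\ra
&=\E\la\E_0h,Q\ra+\sum_{k:\,t_k>0}\E\la\E_{t_k}h,\,Q-\E_{t_{k+1}}Q\ra\\
&\le C\sqrt K\,e^{-\gamma t/\eps}\|Q\|
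 +C\sqrt K\sum_{k\ge1}e^{-\gamma k}\|Q-\E_{t_k}Q\|.
\end{align*}
Add $\E\la g_t-h,Q\ra\le\|g_t-h\|\,\|Q\|$ and use Young's inequality. Whenever
$\|Q\|\le\|Z_t\|$, we obtain
\begin{equation}\label{cov}
\E\la g_t,Q\ra\le C\big(\|Z_t\|^2+\rho(t)+Ke^{-2\gamma t/\eps}\big)
+C\sqrt K\sum_{k\ge1}e^{-\gamma k}\|Q-\E_{t_k}Q\|.
\end{equation}

\textbf{Step 2} (fixed times). Take $Q=Z_t$. By Lemma \ref{Lpred}, the last term
of \eqref{cov} is at most $CK\eps\sum_kke^{-\gamma k}\le CK\eps$. Apply Lemma
\ref{Lslow} to $X$ and $\bar X$, for which
\[
I_t=\int_0^t\la g_r,Z_r\ra\,dr,\qquad J_t\le2\int_0^t\|Z_r\|^2\,dr.
\]
By \eqref{cov} and \eqref{rho}, we get
$\|Z_t\|^2\le CK\eps+C\int_0^t\|Z_r\|^2\,dr$. Gronwall's lemma proves
\eqref{fixed}.

\textbf{Step 3} (the supremum). The second bound of Lemma \ref{Lslow}, together
with \eqref{bdd} and \eqref{fixed}, gives
\[
\E\sup_{[0,T]}|Z|^2\le C\int_0^T\big(\|g_t\|+\|Z_t\|\big)\|Z_t\|\,dt
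\le C\sqrt K\sup_{t\le T}\|Z_t\|\le CK\min\{1,\eps^{1/2}\}.
\]
This is \eqref{unif}. Theorem \ref{main}, and with it \eqref{hll}, is proved.
\qed

\subsection{Supplement: proof of Theorem \ref{sharp}}

We replace Step 3 by a second application of \eqref{cov}. Let $\tau$ be the first
time at which $I$ attains its maximum over $[0,T]$. This is not a stopping time,
so, following Az\'ema \cite{Az}, we consider the $[0,1]$-valued submartingale
$R_t:=\PP(\tau\le t\,|\,\G_t)$. With $Q_t:=(1-R_t)Z_t$,
\begin{equation}\label{argmax}
\E\sup_{[0,T]}I=\int_0^T\E\big(\mathbf 1_{\{t<\tau\}}\la g_t,Z_t\ra\big)dt
=\int_0^T\E\la g_t,Q_t\ra\,dt.
\end{equation}

Let $S_t:=\sup_{[0,t]}|Z|^2$ and $\phi(t):=\E\big(S_t(1+R_t^2)\big)$. For
$s\le t$ we have $\E\big(S_sR_s(R_t-R_s)\big)\ge0$, and therefore
\[
\|(R_t-R_s)Z_t\|^2\le\E(S_t-S_s)+\E\big(S_s(R_t^2-R_s^2)\big)\le\phi(t)-\phi(s).
\]
Compare $Q_t$ with the $\G_s$-measurable variable $(1-R_s)\E_sZ_t$. By Lemma
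\ref{Lpred},
\[
\|Q_t-\E_sQ_t\|\le\big(\phi(t)-\phi(s)\big)^{1/2}+C\sqrt K\,(t-s).
\]
Since $\phi$ is nondecreasing with values in $[0,2\E S_T]$, we have
$\int_0^T(\phi(t)-\phi(t_k))\,dt\le2k\eps\,\E S_T$. Now insert \eqref{cov} with
$Q=Q_t$ into \eqref{argmax}. Lemma \ref{Lslow}, \eqref{fixed}, \eqref{rho} and
the Cauchy-Schwarz inequality yield
\[
\E S_T\le CK\eps+C\sqrt K\sum_{k\ge1}e^{-\gamma k}\,(k\eps\,\E S_T)^{1/2}
\le CK\eps+\tfrac12\E S_T.
\]
As $\E S_T<\infty$, the theorem follows. \qed

\section{Examples}

\subsection{Porous media and $p$-Laplace equations}

We revisit two models from \cite[Section 5]{HLL}. Let
$\Lambda\subset\mathbb R^d$ be a smooth bounded domain and let $p\ge2$. For the
slow equation take either
\begin{align*}
A_1(u)&=\Delta(|u|^{p-2}u), & V_1&=L^p(\Lambda), &
H_1&=(W^{1,2}_0(\Lambda))^*,\quad\text{or}\\
A_1(u)&=\operatorname{div}(|\nabla u|^{p-2}\nabla u), &
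V_1&=W^{1,p}_0(\Lambda), & H_1&=L^2(\Lambda),
\end{align*}
where the absolute values are pointwise. If $f$ and $B_1$ are Lipschitz as in
(A2), then Hypothesis \ref{h1} holds with $\alpha=p$; see \cite[Section 4.1]{LR}.

For the fast equation take $V_2=W^{1,2}_0(\Lambda)$, $H_2=L^2(\Lambda)$ and
$A_2(\xi,v)=\Delta v+G(\xi,v)$. Here $G:\Xi\times H_2\to H_2$ is Lipschitz, with
constant $L_G$ in $v$, and $B_2$ is as in (H2). Let $\lambda_1$ be the first
Dirichlet eigenvalue of $-\Delta$, and suppose that
$2(\lambda_1-L_G)>L_{B_2}^2$. Then Hypothesis \ref{h2} holds with $\beta=2$ and
any $\kappa\in(0,\lambda_1-L_G)$. Hence Theorems \ref{main} and \ref{sharp} apply
to both systems.

\subsection{A linear SDE and optimality of the rate}

Let all the spaces $U_i,V_i,H_i$ be $\mathbb R$. Take $A_1=B_1=0$, $f(\xi,v)=v$,
$A_2(\xi,v)=-v$, $B_2=1$ and $x=y=0$. The assumptions of Theorem \ref{main} hold,
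$\bar X=0$, and
\[
X^\eps_T=\sqrt\eps\int_0^T\big(1-e^{-(T-r)/\eps}\big)dW^2_r,\qquad
\E|X^\eps_T|^2\ge\eps\,(T-2\eps).
\]
This standard example shows that the power of $\eps$ in \eqref{fixed} and in
Theorem \ref{sharp} cannot be increased.

\end{document}
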